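\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\KC}{\mathsf{K}_{\mathrm{t}}[\#]}
\newcommand{\BOS}{\mathrm{BOS}}
\newcommand{\md}{\operatorname{md}}
\newcommand{\enc}{\operatorname{enc}}
\newcommand{\ReLU}{\operatorname{ReLU}}
\newcommand{\LN}{\mathit{LN}}
\newcommand{\SA}{\mathit{SA}}
\newcommand{\FFN}{\mathit{FFN}}
\newcommand{\ind}[1]{\mathbb{I}[#1]}

\title{Counting with Reciprocals: A Short Compilation of\\ Temporal Counting Logic into Softmax Transformers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

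\begin{abstract}
A theorem of Yang and Chiang states that every formula $\phi$ of the temporal counting logic $\KC$ is simulated exactly, on inputs of all lengths, by a future-masked softmax transformer with at most $\md(\phi)$ blocks, where $\md$ is modal depth. We give a short, self-contained proof for standard multi-head attention. One construction handles all the comparisons and connectives at a given depth, and it rests on the identity $1/Z=\int_0^1 z^{Z-1}\,dz$. The proof also avoids a gap in the original argument: we show that the depth bound is false if each block has only one head and one hidden layer.
\end{abstract}

\section{Introduction}

How much machinery is needed to show that transformers can count? \citet[Theorem~5.7]{yc} showed that the logic $\KC$, which is equivalent to the programming language C-RASP, compiles into softmax transformers. Their statement has no positional encodings and no bound on the input length, and it allows one block for each level of counting.

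Their proof follows the syntax of the logic. It has separate constructions for counts, arithmetic, minima and maxima, comparisons, connectives, resetting the first position, and running transformers in parallel. To meet the depth bound, it then asserts that three successive feed-forward networks can be merged into one.

Here we replace all of this by one fact: a single block can compute \emph{any} function of the current position's label and the outcomes of finitely many comparisons of counts. Our contributions are as follows:
\begin{itemize}
\item We prove the theorem, including the depth bound, from two short lemmas (Section~\ref{sec:main}). The blocks use the standard attention of \citet{vaswani}, one hidden ReLU layer, and LayerNorm.
\item We show that the choice of attention matters (Section~\ref{sec:single}). Yang and Chiang's definition of a block refers to standard attention, which has several heads, but their appendix and their construction use only one. With one head the depth bound is false. Our argument then gives $2\md(\phi)$ blocks, or $\md(\phi)$ blocks if a second hidden layer is allowed.
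\end{itemize}
Section~\ref{sec:main} does not depend on Section~\ref{sec:single} or on the appendix.

\section{Background}

\subsection{Compiling counting logics}

The closest work is that of \citet{yc}, and we keep their outline. The induction on modal depth, the storage of truth values as opposite pairs, and the clipping of values to a common magnitude before LayerNorm are all theirs. Amplifying small values with LayerNorm goes back to \citet{cc}, and cancelling a residual connection to \citet{ccp}. Switching off a ReLU by subtracting a bit is also standard \citep[see][]{salzer}.

Later translations use different models. \citet{huang} compile C-RASP into Limit Transformers, which may use Heaviside activations. \citet{ycc} obtain a depth-preserving equivalence for transformers that round to fixed precision. Both models have a discontinuous operation that can turn a comparison into a bit, and the real-valued model considered here has none.

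\subsection{Sums of attention heads}

The output of a softmax head is a ratio of two sums. \citet{hsu} uses this to prove lower bounds for parity. \citet{rst} use partial fractions to compute the parity of $k$ input bits with $k$ heads. Our attention layer is in the same spirit, but it computes parities of comparisons, with a number of heads independent of the input length. Representing a parity by a product of signs, and expanding a Boolean function in parities, are classical ideas \citep{odonnell}. What we add is an integral that forms these products inside one attention layer, together with a margin that the same layer computes.

\section{The Temporal Counting Logic $\KC$}

Fix a finite alphabet $\Sigma$. Formulas $\phi$ and terms $C$ are given by
\[
\phi ::= Q_a \mid \top \mid \lnot\phi \mid \phi\land\phi \mid C\le C,
\qquad
C ::= \#[\phi] \mid C+C \mid C-C \mid 1,
\]
where $a\in\Sigma$. They are evaluated at a position $i\in\{1,\dots,n\}$ of a string $w=w_1\cdots w_n$. The formula $Q_a$ holds when $w_i=a$, and $\#[\phi]$ is the number of positions $j\in\{1,\dots,i\}$ at which $\phi$ holds. The other symbols have their usual meanings. The \emph{modal depth} $\md(\phi)$ is the greatest nesting depth of $\#$ in $\phi$. The \emph{subformulas} of $\phi$ include $\phi$ and the formulas occurring inside its terms.

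\section{From $\KC$ to Multi-Head Transformers}\label{sec:main}

\subsection{Transformers}

The input is $\BOS\cdot w$, with the new symbol $\BOS$ at position $0$. A transformer maps each symbol to $\R^d$ by a word embedding and then applies a sequence of blocks. A block maps a sequence of vectors $A$ to
\[
\LN_2\bigl(\FFN(A')+A'\bigr),\qquad\text{where } A'=\LN_1\bigl(\SA(A)+A\bigr).
\]
The components are the following.
\begin{itemize}
\item $\SA$ is a linear function of the outputs of its heads. A head computes queries $q_j$, keys $k_j$ and values $v_j$ linearly from the vector at each position $j$. At position $i$ it outputs the average of $v_0,\dots,v_i$ with weights proportional to $\exp(q_i\cdot k_j/\sqrt{d_{\mathrm{key}}})$. In this section we use $d$ heads whose queries, keys and values are scalars.
\item $\FFN$ applies an affine map, $\ReLU$, and another affine map at each position.
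\item $\LN_1$ and $\LN_2$ subtract from each vector the mean of its entries and divide by their standard deviation.
\end{itemize}

A \emph{Boolean vector} is a vector in $\R^d$ made of $d/2$ pairs, each either $(-1,+1)$, meaning true, or $(+1,-1)$, meaning false. We need two properties of LayerNorm. It multiplies any nonzero vector of mean zero by a positive scalar, and it maps any positive multiple of a Boolean vector to that vector.

\begin{definition}
A transformer \emph{simulates} $\phi$ if for each subformula $\psi$ there is a pair of output coordinates that, for every $w$ and every position $i\ge1$, equals $(-1,+1)$ if $\psi$ holds at $i$ and $(+1,-1)$ otherwise.
\end{definition}

\subsection{Overview of the translation}

Between blocks, each position will carry a label from a finite set $\Gamma$ containing $\BOS$. A \emph{labeling} is a sequence $\tau_0,\dots,\tau_n\in\Gamma$ in which $\BOS$ occurs at position $0$ and nowhere else. We store a label $t$ as a Boolean vector $\enc(t)$ and require these vectors to be linearly independent. Then every real function of $t$ is a linear function of $\enc(t)$.

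A \emph{tally} $E$ is specified by weights $e\colon\Gamma\to\N$, and its value at position $i$ is $\sum_{j=0}^i e(\tau_j)$. Sums of tallies are tallies. Natural numbers are tallies too, since $\BOS$ occurs exactly once.

For the next two lemmas, fix tallies $C_1,D_1,\dots,C_m,D_m$. At each position, let $s_k=+1$ if $C_k\le D_k$ and $s_k=-1$ otherwise. Write $s=(s_1,\dots,s_m)$, and for $S\subseteq\{1,\dots,m\}$ write $s_S=\prod_{k\in S}s_k$.

Every function of $s$ is a linear combination of the products $s_S$, so it is enough to compute these. A head can output the reciprocal of a tally, and sums of reciprocals can multiply signs. For example,
\[
\frac1Z-\frac1{Z+X}-\frac1{Z+Y}+\frac1{Z+X+Y}
\]
has the sign of $XY$ whenever the denominators are positive. An integral gives the general case.

\subsection{Multiplying signs using masked attention}

\begin{lemma}\label{lem:att}
Let $d\ge4^m$. For any vectors $f,f_S\in\R^d$, there is a self-attention layer whose output, at each position of any encoded labeling, is $\delta f+\sum_S g_Sf_S$ for numbers $\delta,g_S$ satisfying
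\begin{equation}\label{eq:margin}
0<\delta\le s_S\,g_S\le1\qquad\text{for all }S.
\end{equation}
\end{lemma}

\begin{proof}
Given a tally $E$ with weights $e$, take a head with query $1$, key $\log(1+e(\tau_j))$ and value $\ind{\tau_j=\BOS}/(1+e(\BOS))$. Its output at position $i$ is
\begin{equation}\label{eq:head}
\frac{1}{\sum_{j=0}^i(1+e(\tau_j))}=\frac1{i+1+E}=\int_0^1z^i\,z^E\,dz.
\end{equation}
Let $P_k=z^{2C_k}-z^{2D_k+1}$ and $R_k=z^{2C_k}-z^{2C_k+1}$, and define
\[
g_S=\int_0^1z^i\prod_{k\in S}P_k\,dz,\qquad
\delta=\int_0^1z^i\prod_{k=1}^mR_k\,dz.
\]
Expanding the products writes each $g_S$ and $\delta$ as a fixed linear combination of the head outputs~\eqref{eq:head}. At most $4^m$ tallies occur, so one layer can output $\delta f+\sum_Sg_Sf_S$.

Now let $0<z<1$. If $C_k\le D_k$, then $2D_k+1\ge2C_k+1$, so $P_k\ge R_k$. Otherwise $2D_k+1\le2C_k-1$, so $-P_k\ge z^{2C_k-1}-z^{2C_k}\ge R_k$. In both cases $0<R_k\le s_kP_k\le1$. Therefore
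\[
0<\prod_{k=1}^mR_k\le s_S\prod_{k\in S}P_k\le1.
\]
Multiplying by $z^i$ and integrating gives~\eqref{eq:margin}.
\end{proof}

\subsection{Updating labels using a feed-forward network}

\begin{lemma}\label{lem:block}
Let $d\ge4^m+|\Gamma|+2$. For any function $F\colon\Gamma\times\{\pm1\}^m\to\Gamma$, there is a block that, on any encoded labeling, outputs $\enc(F(\tau_i,s))$ at each position $i$.
\end{lemma}

\begin{proof}
The vectors $\enc(t)$ lie in the $(d-1)$-dimensional space of vectors of mean zero. Extend them to a larger linearly independent family in this space by vectors $f$ and $f_S$, and use the attention layer of Lemma~\ref{lem:att}. After $\LN_1$, position $i$ holds
\[
x=\lambda\Bigl(\enc(\tau_i)+\delta f+\sum_Sg_Sf_S\Bigr)
\]
for some $\lambda>0$. For $t\in\Gamma$ let $r_t=\ind{\tau_i\ne t}$. By independence, $\lambda\delta$, $\lambda g_S$ and $\lambda r_t$ are fixed linear functions of $x$. So for each $S$ and $t$, two hidden units give
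\begin{equation}\label{eq:clip}
\ReLU\bigl(\lambda(g_S+\delta-2r_t)\bigr)-\ReLU\bigl(\lambda(g_S-\delta-2r_t)\bigr)
=\lambda\delta\,(1+s_S)\,\ind{\tau_i=t}.
\end{equation}
Indeed, by~\eqref{eq:margin}, both units are zero if $r_t=1$ or $s_S=-1$. Otherwise both arguments are nonnegative, and they differ by $2\lambda\delta$.

The functions $(1+s_S)\ind{\tau_i=t}$ span all real functions of $(\tau_i,s)$. To see this, note that $S=\emptyset$ gives $\ind{\tau_i=t}$, so the span contains every $s_S\ind{\tau_i=t}$. Expanding $\ind{s=u}=\prod_k\frac{1+u_ks_k}{2}$ shows that it contains every $\ind{\tau_i=t,\ s=u}$.

Hence a linear map of the hidden units yields $\lambda\delta\,\enc(F(\tau_i,s))$. Further hidden units supply $\ReLU(-x)-\ReLU(x)=-x$, which cancels the residual connection. Finally, $\LN_2$ removes the factor $\lambda\delta>0$.
\end{proof}

\subsection{Compiling $\KC$ formulas}

\begin{theorem}[\citealp{yc}]\label{thm:main}
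Every $\KC$ formula $\phi$ is simulated by a future-masked softmax transformer with at most $\md(\phi)$ blocks and no positional encodings.
\end{theorem}

\begin{proof}
Let $\Phi$ be the set of subformulas of $\phi$, and let $\Gamma$ consist of $\BOS$ and the subsets of $\Phi$. Take $d$ even and sufficiently large. The vector $\enc(t)$ has a pair for each $\psi\in\Phi$, true iff $t\ne\BOS$ and $\psi\in t$, and a pair for each $t'\in\Gamma$, true iff $t'=t$. Its remaining pairs, of which there is at least one, are false. These vectors are independent, because the pair for $t'$ minus an always-false pair is nonzero exactly when $t=t'$.

For each $\ell\ge0$, define a labeling by $\tau^\ell_0=\BOS$ and, for $i\ge1$,
\[
\tau^\ell_i=\{\psi\in\Phi : \md(\psi)\le\ell\text{ and $\psi$ holds at $i$}\}.
\]
We show by induction that $\ell$ blocks can output $\enc(\tau_i^\ell)$ at every position $i$. The case $\ell=\md(\phi)$ is the theorem.

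The label $\tau^0_i$ depends only on the symbol at position $i$, so the word embedding can produce it.

For the inductive step, list the comparisons in $\Phi$ of depth $\ell+1$. Moving subtracted terms to the other side puts the $k$th comparison in the form $C_k\le D_k$, where each side is a sum of $1$'s and terms $\#[\psi]$ with $\psi\in\Phi$ and $\md(\psi)\le\ell$. These sums are tallies of the labeling $\tau^\ell$. Every member of $\Phi$ of depth $\ell+1$ is a Boolean combination of these comparisons and members of $\Phi$ of smaller depth. So $\tau_i^{\ell+1}=F(\tau_i^\ell,s)$ for a fixed function $F$ with $F(\BOS,\cdot)=\BOS$, and Lemma~\ref{lem:block} provides the next block.
\end{proof}

\section{Relationship to Single-Head Transformers}\label{sec:single}

The construction of \citet{yc} uses one head per block, with uniform weights and values in $\R^d$. Our argument adapts to this setting, at the price of either more blocks or a deeper feed-forward network.

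\begin{proposition}\label{prop:upper}
With one uniform head per block, every formula $\phi$ can be simulated in $2\md(\phi)$ blocks. If $\FFN$ may have two hidden layers, then $\md(\phi)$ blocks suffice.
\end{proposition}
\begin{proof}
See Appendix~\ref{app:upper}.
\end{proof}

Some such price must be paid, whether or not the head is uniform.

\begin{proposition}\label{prop:lower}
Some formula of modal depth $1$ is not simulated by any transformer with at most one block, one head and one hidden layer. This holds even if the LayerNorms have gain and bias parameters.
\end{proposition}
\begin{proof}
See Appendix~\ref{app:lower}.
\end{proof}

So the merging step of the original proof cannot be carried out with one hidden layer. The appendix of \citet{yc} states that one hidden layer computes every continuous piecewise linear function, but the result cited for this \citep{arora} uses more layers in general. Already $\max(0,x,y)$ needs two \citep{mb}, and Proposition~\ref{prop:lower} adapts that kind of obstruction to integer counts and LayerNorm. The proposition concerns exact simulation of all subformulas. It makes no claim about the depth needed merely to recognize a language.

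\section{Concluding Remarks}

We have compiled $\KC$ into softmax transformers with one kind of block, which computes parities of comparisons in its attention layer and combines them in one hidden layer. As in the original theorem, arithmetic is exact and LayerNorm has no additive constant in its denominator. The theorem places no bound on width, and we have used this freedom: our dimension and number of heads are exponential in the number of subformulas. It would be interesting to know whether $\md(\phi)$ blocks of polynomial size suffice.

\appendix

\section{Proofs Related to Single-Head Transformers}

\subsection{Uniform Attention}\label{app:upper}

\paragraph{Proposition~\ref{prop:upper}.}
With one uniform head per block, every formula $\phi$ can be simulated in $2\md(\phi)$ blocks. If $\FFN$ may have two hidden layers, then $\md(\phi)$ blocks suffice.

\begin{proof}
We only need to replace Lemma~\ref{lem:block}, and we may take $d$ as large as we like. Use only the sets $S$ with $|S|\le1$, and put
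\[
\delta=g_\emptyset=\frac1{K(i+1)},\qquad g_{\{k\}}=(2D_k+1-2C_k)\,\delta,
\]
where the constant $K\ge1$ is large enough that always $|g_{\{k\}}|\le1$. Each of these numbers is the average over $j\le i$ of a function of $\tau_j$, so one uniform head outputs $\delta f+\sum_Sg_Sf_S$. They satisfy~\eqref{eq:margin} because $2D_k+1-2C_k$ is an odd integer with sign $s_k$.

Let $\rho=\lambda\delta$. Linear combinations of~\eqref{eq:clip} now give $\rho$, each $\rho\,\ind{\tau_i=t}$, and each $\rho\,\ind{s_k=\pm1}$. For $u\in\{\pm1\}^m$ we have
\begin{equation}\label{eq:and}
\rho\,\ind{\tau_i=t,\ s=u}=\ReLU\Bigl(\rho\,\ind{\tau_i=t}-\sum_k\rho\,\ind{s_k=-u_k}\Bigr).
\end{equation}
A second hidden layer can compute~\eqref{eq:and} and copy the units $\ReLU(\pm x)$. The block then finishes as in Lemma~\ref{lem:block}.

With one hidden layer, let a first block cancel its residual and output the Boolean vector listing the truth values of $\tau_i=t$ and $s_k=\pm1$, padded with false pairs. This is possible because $\rho$ times each entry is a linear combination of the quantities above. A second block has zero attention output, so its $\LN_1$ changes nothing. Its hidden layer computes~\eqref{eq:and} with $\rho=1$, and it finishes as before.
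\end{proof}

\subsection{Failure of the Depth Bound}\label{app:lower}

\paragraph{Proposition~\ref{prop:lower}.}
Some formula of modal depth $1$ is not simulated by any transformer with at most one block, one head and one hidden layer. This holds even if the LayerNorms have gain and bias parameters.

\begin{proof}
Let $\Sigma=\{a,b,c\}$, abbreviate $\#[Q_a]$ to $\#a$ and likewise for $b,c$, and set
\[
\psi=(2\#b\le\#a)\land(2\#c\le\#a),\qquad\psi'=\psi\land(\#b\le\#c).
\]
Let $\phi$ be the conjunction of $\psi'$ and its two images under cyclic shifts of the alphabet. A word embedding alone cannot simulate $\phi$, so suppose that one block does.

\emph{The form of the output.}
Consider the last position of strings ending in $a$, and let $n\in\Z^3$ be the vector of symbol counts. Every $n$ with positive entries occurs. With one head, the input to $\LN_1$ is an affine vector function of $n$ divided by a positive affine function of $n$. Centering and normalizing it gives $\sqrt d\,L(n)/q(n)$, where $L$ is affine and $q(n)=\|L(n)\|$ is positive on these inputs.

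Let $y$ be the centered input to $\LN_2$, and let $\sigma>0$ be its standard deviation. Then $q$ times any linear function of $y$ has the form
\begin{equation}\label{eq:form}
G=A_0+\beta_0q+\sum_{k\ge1}\gamma_k\ReLU(A_k+\beta_kq),
\end{equation}
with $A_k$ affine in $n$ and $\beta_k,\gamma_k$ constant.

Let $M$ be the linear part of $L$. The vectors $(2,1,1)$, $(1,2,1)$, $(1,1,2)$ span $\R^3$, so either $M=0$ or $Mp\ne0$ for one of these vectors $p$. The three cases are alike, and we take $p=(2,1,1)$. The three comparisons in $\psi'$ are equalities at $p$, so their truth at $Np+x$ depends only on $x$.

By simulation, two coordinates of $y/\sigma$ have the forms $\alpha+\kappa\ind\psi$ and $\alpha'+\kappa'\ind{\psi'}$, with $\kappa,\kappa'\ne0$. Some nontrivial combination of them has no constant term. This gives a function $G$ of the form~\eqref{eq:form} that vanishes wherever $\psi$ fails, and is nonzero throughout at least one of the regions $\psi'$ and $\psi\land\lnot\psi'$.

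\emph{Moving far along $p$.}
Let $u$ be the unit vector along $Mp$, or along the constant $L$ if $M=0$. Put
\[
P=u\cdot L,\qquad W=L-Pu,\qquad h=q-P\ge0.
\]
Fix $x\in\Z^3$ and let the integer $N$ tend to infinity. Then $W(Np+x)=W(x)$ and $P(Np+x)\to+\infty$, unless $M=0$, in which case $W$ and $h$ vanish identically. Since $q^2=P^2+\|W\|^2$, it follows that $h(Np+x)\to0$, and that for large $N$ we have $h(Np+x)=0$ iff $W(x)=0$.

Substitute $q=P+h$ in~\eqref{eq:form}, so that the argument of unit $k$ becomes $B_k+\beta_kh$ with $B_k$ affine. A unit with $B_k\equiv0$ is a constant multiple of $h$, and we move it outside the sum. Call a remaining unit \emph{switching} if $B_k$ is nonconstant but invariant under translation by $p$. The argument of a non-switching unit has an eventual sign at $Np+x$ that does not depend on $x$. For a switching unit, the eventual sign is that of $B_k(x)$, provided this is nonzero.

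When all these values $B_k(x)$ are nonzero, let $G_x$ be obtained from $G$ by replacing each $\ReLU$ by the identity or by zero, according to its eventual sign. Then $G_x$ is an affine function plus a multiple of $h$, and $G(Np+x)=G_x(Np+x)$ for large $N$.

\emph{Four points.}
Choose $v\in\Z^3$ strictly inside the region where $G$ is nonzero, and $v'\in\Z^3$ with $2v'_b<v'_a<2v'_c$. Then $\psi$ fails at $-v$, $v'$ and $-v'$. Both choices range over open cones, so we can also ensure that the linear part of every switching $B_k$ is nonzero at $v$ and at $v'$. After multiplying $v$ and $v'$ by a large integer, we have the following:
\begin{itemize}
\item Each switching $B_k$ has opposite signs at $v$ and $-v$, and at $v'$ and $-v'$.
\item Adding a standard basis vector $e_j$ to any of these four points changes neither these signs nor the truth of $\psi$.
\end{itemize}
By the first property, each switching unit contributes exactly once to each side of
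\begin{equation}\label{eq:opposite}
G_v+G_{-v}=G_{v'}+G_{-v'}.
\end{equation}
All other terms contribute equally to both sides, so~\eqref{eq:opposite} is an identity of functions.

Let $x\in\{-v,v',-v'\}$, and write $G_x=B+\beta h$ with $B$ affine. By the second property, $G_x(Np+x')=0$ for large $N$ and all $x'\in\{x,x+e_1,x+e_2,x+e_3\}$. Now $h(Np+x')\to0$ and $B(Np+x')$ is affine in $N$, so $B(x')=0$. These four points are affinely independent, so $B\equiv0$. Hence either $\beta=0$, or $W$ vanishes at the same four points and therefore everywhere. In both cases $G_x(Np+v)=0$ for large $N$.

By~\eqref{eq:opposite}, $G(Np+v)=G_v(Np+v)=0$ for large $N$. This contradicts the choice of $v$.
\end{proof}

\end{document}
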